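# Any number of Schwarzschild-like black holes balanced by light, long-range scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that General Relativity, minimally coupled to one real scalar field, has static, neutral, asymptotically flat multi-black hole solutions without conical singularities, at arbitrarily large separations. There is a single smooth potential for which the number of black holes and their relative distances along a line can be prescribed freely. Their mass ratios can be prescribed to any accuracy, and the hair carries an arbitrarily small fraction of the mass. For a polynomial potential that is bounded from below, we obtain at weak coupling binaries of any mass ratio at every large proper distance, and chains of any length. The balance comes from a no-force condition between masses and long-range scalar charges.

## 1. Introduction

The Bach–Weyl metric [2] and its Israel–Kahn extension [3] describe static, collinear black holes (BHs) held apart by conical singularities, or struts. In asymptotically flat vacuum the struts cannot be removed. Extremal electric charge removes them, in the Majumdar–Papapetrou solutions [4]. So does a positive cosmological constant, as found numerically in [5] and recently proved in [6, 7]. In the first case the BHs are not neutral, and in the second the spacetime is not asymptotically flat.

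Herdeiro and Radu [1] gave numerical evidence that both properties can be kept if one adds a massive scalar field whose potential is negative somewhere. Their solutions consist of two identical BHs. Along the family they studied in detail, the distance is confined to a finite interval, and the fraction of the mass stored in the hair stays away from zero. Spinning binaries with synchronised hair were later constructed, also numerically [8, 9]. We know of no published existence proof for balanced, asymptotically flat BHs with scalar hair.

This paper gives such a proof, and shows that Einstein-scalar theories impose no general restriction on the number of BHs, their mass ratios, their maximal distance or the lightness of the hair.

- For the potential $-\phi^8/8+\phi^{10}/10$ at weak coupling, there are balanced binaries of any mass ratio at every sufficiently large distance, and balanced chains of any number of BHs (Theorem 2).
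- There is **one** potential for which **every** collinear arrangement of BHs is balanced at every sufficiently large scale, after an arbitrarily small change of the mass ratios, by arbitrarily light hair (Theorem 3).

The mechanism uses a scalar with a Coulomb tail. A flat-space lump of unit size and amplitude $\varepsilon$, in Planck units, has scalar charge of order $\varepsilon$ but mass of order $\varepsilon^2$. A BH of mass of order $\varepsilon$ placed at its centre holds the lump by gravity. The composite object has comparable mass and scalar charge. Opposite scalar charges repel with an inverse-square law, so they can cancel gravity at all large distances.

Several ingredients come from earlier work. The Weyl-type ansatz with a vacuum rod structure as background is that of [1], and the Cauchy–Riemann property of the constraints is due to Wiseman [10]. Obstructions are removed by moving parameters, as in Lyapunov–Schmidt reductions [11] and in [6, 7]. Single BHs with Coulombic hair, and the method of reading off a potential from a chosen profile, are found in [12, 13].

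Section 2 introduces the model and the building blocks. Section 3 proves that nondegenerate Newtonian no-force configurations continue to exact solutions. Section 4 derives the two results above, and Section 5 discusses their scope. Three appendices contain the linear estimates, the regularity theory and the construction of the lumps.

## 2. The model and the vacuum Weyl construction

### 2.1 The action and equations

We take the action of [1] with a real field and $U=2V$,
$$
\mathcal S=\frac1{4\pi}\int d^4x\sqrt{-g}\left[\frac{R}{4G}-(\partial\phi)^2-2V(\phi)\right].
$$
With $\varepsilon^2=2G$, the field equations are
$$
R_{\alpha\beta}=2\varepsilon^2\left(\partial_\alpha\phi\,\partial_\beta\phi+Vg_{\alpha\beta}\right),\qquad \Box\phi=V'(\phi). \tag{2.1}
$$
A potential is *admissible* if it is smooth, even and $O(\phi^6)$ at $\phi=0$. If $(g,\phi)$ solves (2.1), then for any $b>0$
$$
(b^2g,\ \varepsilon\phi)\quad\text{solves (2.1) with coupling } 1 \text{ and potential }\ \varepsilon^2b^{-2}V(\,\cdot/\varepsilon). \tag{2.2}
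$$

A *balanced solution* is a static, axisymmetric, asymptotically flat solution whose spatial slice is $\mathbb R^3$ minus $N$ balls. Its fields must be smooth, including on the axis, and must extend smoothly across $N$ nondegenerate Killing horizons.

We measure masses as lengths. If the $j$-th horizon has area $A_j$ and temperature $T_j$, and $M$ is the ADM mass, we set
$$
M_j=\sqrt{A_j/16\pi},\qquad M_{(\phi)}=M-\tfrac12\sum_jT_jA_j,\qquad p=M_{(\phi)}/M .
$$
Thus $p$ is the hairiness parameter of [1]. As there, the proper distance $\ell_g$ is the length of the axis segment between horizons $g$ and $g+1$.

### 2.2 Weyl-type coordinates

On the half-plane $\Pi=\{\rho>0\}$ write
$$
ds^2=-e^{2u}dt^2+e^{-2u}\left[e^{2k}(d\rho^2+dz^2)+e^{2c}\rho^2d\varphi^2\right],
$$
and define
$$
w=e^c,\quad W=\rho w,\quad \Lambda=e^{2k-2u},\quad P=\varepsilon^2\Lambda V(\phi),\quad \Delta_n=\partial_\rho^2+\frac{n-2}{\rho}\partial_\rho+\partial_z^2 .
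$$
The operator $\Delta_n$ is the Laplacian on axisymmetric functions on $\mathbb R^n$. Equations (2.1) are equivalent [1] to
$$
\begin{aligned}
\Delta_4w&=-4Pw, & \Delta_3u+\nabla c\cdot\nabla u&=-2P,\\
\Delta_2k&=-|\nabla u|^2-\varepsilon^2|\nabla\phi|^2-2P,\qquad & \Delta_3\phi+\nabla c\cdot\nabla\phi&=\Lambda V'(\phi),
\end{aligned}\tag{2.3}
$$
together with two constraints. With $\zeta=z+i\rho$ and $\partial=\partial_\zeta$, the constraints are $H=0$, where
$$
H=\partial^2W-2\,\partial k\,\partial W+2W\left[(\partial u)^2+\varepsilon^2(\partial\phi)^2\right]. \tag{2.4}
$$
The first equation in (2.3) reads $\bar\partial\partial W=-PW$. Using it and the equations for $u$ and $k$, one finds
$$
\bar\partial H=\varepsilon^2W\,\partial\phi\,\left[\Delta_3\phi+\nabla c\cdot\nabla\phi-\Lambda V'(\phi)\right].
$$
Hence $H$ is holomorphic when (2.3) holds.

Eliminating $W_{zz}$ from $\operatorname{Re}H=0$ gives $-\partial_\rho(e^{-k}W_\rho)=\mathcal I$, where
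$$
\mathcal I=e^{-k}\left[k_zW_z+2PW+W\left(u_\rho^2-u_z^2+\varepsilon^2\phi_\rho^2-\varepsilon^2\phi_z^2\right)\right].
$$
So if $k\to0$ and $W_\rho\to1$ as $\rho\to\infty$, then on the axis
$$
e^{c-k}\big|_{\rho=0}=1+\int_0^\infty\mathcal I\,d\rho . \tag{2.5}
$$
The axis has no conical singularity exactly when this integral vanishes.

### 2.3 Vacuum: the Israel–Kahn solution

Place $N$ rods $[a_{2j-1},a_{2j}]$, of half-lengths $m_j$, on the line $\rho=0$. We call their endpoints *poles*. With $\omega_n=\sqrt{\rho^2+(z-a_n)^2}+z-a_n$, the Israel–Kahn solution has $c=0$ and
$$
e^{2u_0}=\prod_j\frac{\omega_{2j}}{\omega_{2j-1}},\qquad e^{2k_0}=\prod_{n,l}(\rho^2+\omega_n\omega_l)^{(-1)^{n+l+1}},\qquad \partial k_0=2i\rho(\partial u_0)^2 . \tag{2.6}
$$
Here $u_0=\sum u_j$ is the Newtonian potential of rods of density $1/2$. The function $k_0$ is constant on each axis interval and tends to zero at infinity.

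For rod $j$ alone, write $u_j,k_j,\Lambda_j$ for the metric functions and $r_\pm$ for the distances to its poles. Then $\Lambda_j=(r_++r_-+2m_j)^2/(4r_+r_-)$. Since $|r_+-r_-|\le2m_j\le r_++r_-$,
$$
0\le\Lambda_j-1-m_j\left(\frac1{r_+}+\frac1{r_-}\right)\le\frac{2m_j^2}{r_+r_-}\le m_j\left(\frac1{r_+}+\frac1{r_-}\right). \tag{2.7}
$$

### 2.4 Flat space: scalar lumps

A *lump of charge* $q\ne0$ is a smooth radial solution of $\Delta\psi=V'(\psi)$ on $\mathbb R^3$, with $\psi'\neq0$ for $r>0$ and $\psi=q/r+O(r^{-3})$. It is *nondegenerate* if $\Delta Y=V''(\psi)Y$ has no nonzero regular radial solution tending to zero at infinity. If $\psi$ is a nondegenerate lump, so is $-\psi$.

The radial equation gives
$$
\left(\tfrac12\psi'^2-V(\psi)\right)'=-2\psi'^2/r, \tag{2.8}
$$
so that $V(\psi(0))<0$. This fact will hold each lump on its BH.

## 3. A Weyl-type construction adapted to an existence proof

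### 3.1 The no-force condition

Fix charges $q_1,\dots,q_N$. A *configuration* $(\mu,d)$ consists of masses $\mu_j>0$ and gaps $d_g=x_{g+1}-x_g>0$ between points $0=x_1<\dots<x_N$. The Newtonian attraction across gap $g$ is
$$
F_g(\mu,d)=\sum_{i\le g<j}\frac{\mu_i\mu_j+q_iq_j}{(x_j-x_i)^2},\qquad g=1,\dots,N-1 .
$$
A *no-force configuration* has $F_g=0$ for all $g$. A configuration is *nondegenerate* if the matrix
$$
D=\partial(F_1,\dots,F_{N-1},\mu_N/\mu_1)/\partial\mu
$$
is invertible. Note that $D$ does not depend on the charges.

**Theorem 1.** *Let $V$ be admissible, with nondegenerate lumps $\psi_1,\dots,\psi_N$ of charges $q_j$, and put $A=1+\max_j|\psi_j(0)|$. Let $\mathcal C$ be a compact set of nondegenerate no-force configurations for these charges. There are $\varepsilon_0,C>0$ with the following property.*

*Let $0<\varepsilon\le\varepsilon_0$, $L\ge\varepsilon^{-2}$ and $(\mu^0,d^0)\in\mathcal C$. Let $\tilde V$ be admissible, with $|\tilde V'-V'|\le\varepsilon^2|\phi|^5$ for $|\phi|\le A$. Then (2.1), with potential $\tilde V$, has a balanced solution with $N$ horizons and*
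$$
\ell_g=Ld^0_g,\qquad \frac{M_N}{M_1}=\frac{\mu^0_N}{\mu^0_1},\qquad |M_j-\varepsilon\mu_j^0|\le C\varepsilon^2,\qquad 0<p\le C\varepsilon .
$$

The rest of this section proves the theorem. From now on $P$ and (2.3) refer to $\tilde V$. The constants in Sections 3.2–3.4 are independent of $\varepsilon$, $L$, $\tilde V$ and the point of $\mathcal C$.

### 3.2 The rod structure and boundary conditions

The parameters are $(\mu,d)$ and displacements $\delta_j$. We centre the lump $\psi_j$ at $z_j=Lx_j$. Rod $j$ has centre $z_j+\delta_j$ and half-length $m_j=\varepsilon\mu_j$.

Let $\Omega_j$ be the slab of points whose nearest lump centre is $z_j$, and let $\mathbf 1_j$ be its indicator function. Let $s$ be one plus the distance to the nearest lump centre. We seek a solution of the form
$$
w=1+\sum_jw_j,\qquad u=u_0+v,\quad v=\sum_jv_j,\qquad k=k_0+\kappa,\qquad \phi=\sum_j(\psi_j+\xi_j).
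$$
The functions $w_j,v_j,\xi_j$ are written in coordinates centred at $z_j$. With $\sigma=1+\sqrt{\rho^2+z^2}$ in those coordinates, define
$$
\begin{aligned}
\|f\|_n&=\sup\sigma^{n-2}|f|+\sup\sigma^{n-3/2}\rho^{1/2}|\nabla f|,\qquad [f]_n=\sup\sigma^{n-1/2}\rho^{3/2}|f|,\\
\|\kappa\|_*&=\sup|\kappa|+\sup(\rho+\rho^{1/2})|\nabla\kappa| .
\end{aligned}
$$
A gradient bound by $\rho^{-1/2}$ implies $C^{1/2}$ continuity up to $\rho=0$, so these functions have boundary values.

Let $\mathcal K$ be the convex set of fields in $C^1(\Pi)$ and parameters satisfying
$$
\begin{gathered}
\|w_j\|_4\le K_1\varepsilon^2,\quad\|v_j\|_3\le K_2\varepsilon^2,\quad\|\kappa\|_*\le K_3\varepsilon^2,\quad\|\xi_j\|_3\le K_4\varepsilon,\\
|\delta_j|\le K_5\varepsilon,\quad|\mu-\mu^0|\le K_5\varepsilon,\quad|d-d^0|\le\varepsilon .
\end{gathered}
$$
We choose $K_1,\dots,K_5$ in this order, and $\varepsilon_0$ last.

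Let $\mathcal G_n$ be the decaying inverse of the Laplacian on $\mathbb R^n$. Given a point of $\mathcal K$, we define new fields by
$$
\begin{aligned}
\hat w_j&=-\mathcal G_4\left(4\,\mathbf 1_jPw\right),\\
\hat v_j&=-\mathcal G_3\left(\mathbf 1_j\left[2P+\nabla c\cdot\nabla(u_0+v)\right]\right),\\
\Delta_2\hat\kappa&=-2\nabla u_0\cdot\nabla v-|\nabla v|^2-\varepsilon^2|\nabla\phi|^2-2P,\qquad\hat\kappa|_{\rho=0}=B,\\
\left(\Delta_3-V''(\psi_j)\right)\hat\xi_j&=\mathbf 1_j\mathcal R-\lambda_jV''(\psi_j)\,\partial_z\psi_j ,
\end{aligned}\tag{3.1}
$$
where
$$
\mathcal R=\Lambda\tilde V'(\phi)-\nabla c\cdot\nabla\phi-\sum_i\left[V'(\psi_i)+V''(\psi_i)\xi_i\right].
$$
Here $\hat\kappa$ and $(\hat\xi_j,\lambda_j)$ are given by Lemmas A.2 and A.3. The boundary function $B(z)$ is the unique continuous function such that
$$
\begin{gathered}
B=c\ \text{ above the last rod},\qquad B-2v\ \text{ is constant on each rod},\\
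B-c\ \text{ is constant on each axis interval}.
\end{gathered}\tag{3.2}
$$
A fixed point of (3.1) with all $\lambda_j=0$ solves (2.3).

### 3.3 Estimates for the fields

A rod potential satisfies $\rho|\nabla u_j|\le\pi/2$, and $|\nabla u_j|\le C\varepsilon/r^2$ at distance $r\ge1$ from the rod. Hence $|\nabla u_0|\le C/(s\rho)$.

On $\Omega_j$ we have $|\nabla(u_0-u_j)|\le C\varepsilon(\rho+L)^{-2}$. Integrating the equation for $\partial k_0$ in (2.6) from $\rho=\infty$ gives
$$
u_0-u_j=O(\varepsilon/L),\qquad k_0-k_j=O(\varepsilon/L),\qquad\text{so}\qquad \Lambda=\left(1+O(\varepsilon^2)\right)\Lambda_j\quad\text{on }\Omega_j . \tag{3.3}
$$
Using (2.7), we obtain on $\mathcal K$, for small $\varepsilon$,
$$
|\phi|\le\min(A,C/s),\qquad|\nabla\phi|\le Cs^{-3/2}\rho^{-1/2},\qquad\Lambda\le Cs/\rho,\qquad|P|\le C\varepsilon^2s^{-5}\rho^{-1},
$$
with $C$ independent of the $K_i$.

Since $s\ge\max(1,\rho)$, the first three sources in (3.1) are bounded respectively by
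$$
C\varepsilon^2s^{-7/2}\rho^{-3/2},\qquad C(1+K_1)\varepsilon^2s^{-5/2}\rho^{-3/2},\qquad C(1+K_2)\varepsilon^2s^{-5/2}\rho^{-3/2}.
$$
Also $\|B\|_{C^{1/2}}\le C(K_1+K_2)\varepsilon^2$. By Lemmas A.1 and A.2, we can choose $K_1$, then $K_2$, then $K_3$ so that $\hat w_j,\hat v_j,\hat\kappa$ obey the bounds defining $\mathcal K$.

For the scalar source, note that on $\Omega_j$ the other lumps and their corrections are $O(\min(1/L,1/s))$, and $1/L\le\varepsilon^2$. Moreover $V^{(l)}=O(s^{l-6})$, for $l\le3$, at all the arguments involved. Taylor's formula gives
$$
V'(\phi)-\sum_i\left[V'(\psi_i)+V''(\psi_i)\xi_i\right]=O(\varepsilon^2s^{-4}),\qquad V'(\phi)-V'(\psi_j)=O(\varepsilon s^{-4}).
$$
In addition $\Lambda_j-1=O(\varepsilon/\rho)$, $\nabla c\cdot\nabla\phi=O(\varepsilon^2s^{-4}\rho^{-1})$ and $\tilde V'-V'=O(\varepsilon^2s^{-5})$. Therefore
$$
\mathcal R=(\Lambda_j-1)V'(\psi_j)+O\left(\varepsilon^2s^{-5/2}\rho^{-3/2}\right)\quad\text{on }\Omega_j . \tag{3.4}
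$$
It follows that $[\mathbf 1_j\mathcal R]_3\le C\varepsilon$ for small $\varepsilon$, with $C$ independent of the $K_i$. Lemma A.3 then fixes $K_4$.

### 3.4 The forces and the fixed point

The error constants in this subsection depend on $K_1,\dots,K_4$. For small $\varepsilon$ they do not depend on $K_5$.

*The force on a lump.* By Lemma A.3, $\lambda_j$ vanishes exactly when
$$
J_j=\int_{\Omega_j}\mathcal R\,\partial_z\psi_j\,d^3y
$$
does. Taking the lump centre as origin, Newton's shell theorem gives
$$
h(\delta):=\int\frac{\partial_zV(\psi_j)}{|y-\delta e_z|}\,d^3y=\frac{d}{d\delta}\int\frac{V(\psi_j)}{|y-\delta e_z|}\,d^3y=\gamma_j\delta+O(\delta^3),
$$
where $\gamma_j=-\frac{4\pi}3V(\psi_j(0))>0$.

We insert (2.7) into (3.4). The function $1/(r_+r_-)$ is locally integrable in $\mathbb R^3$, uniformly in the positions of the poles, so
$$
J_j=m_j\left[h(\delta_j+m_j)+h(\delta_j-m_j)\right]+O(\varepsilon^2)=2m_j\gamma_j\delta_j+O(\varepsilon^2). \tag{3.5}
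$$

*The force across a gap.* Let $I_g=\int_0^\infty\mathcal I\,d\rho$, taken along the line that separates $\Omega_g$ from $\Omega_{g+1}$. On this line $s$ is comparable to $\rho+L$, and $k$ and $w-1$ are $O(\varepsilon^2)$. Furthermore,
$$
|k_z|\le C\varepsilon^2/\rho,\qquad|W_z|\le C\varepsilon^2\rho^{1/2}s^{-5/2},\qquad|PW|\le C\varepsilon^2s^{-5}.
$$
So the first two terms of $\mathcal I$ contribute $O(\varepsilon^4L^{-2})$. In the remaining terms,
$$
\nabla u=-\varepsilon\nabla\sum_j\frac{\mu_j}{|y-z_je_z|}+O\left(\varepsilon^2s^{-3/2}\rho^{-1/2}\right),\qquad
\nabla\phi=\nabla\sum_j\frac{q_j}{|y-z_je_z|}+O\left(\varepsilon s^{-3/2}\rho^{-1/2}\right).
$$
For nonzero $a\neq b$ we have
$$
\int_0^\infty\frac{\rho(\rho^2-ab)\,d\rho}{(\rho^2+a^2)^{3/2}(\rho^2+b^2)^{3/2}}=\left[\frac{\rho^2+ab}{(a-b)^2\sqrt{(\rho^2+a^2)(\rho^2+b^2)}}\right]_0^\infty=\frac{1-\operatorname{sgn}(ab)}{(a-b)^2},
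$$
and the integral vanishes for $a=b$ by continuity. Take $a=z-z_i$ and $b=z-z_j$, and sum over ordered pairs. This gives
$$
I_g=\frac{4\varepsilon^2}{L^2}\left[F_g(\mu,d)+O(\varepsilon)\right]. \tag{3.6}
$$
The error is relative to $L^{-2}$, which is why no upper bound on $L$ is needed.

*Masses and distances.* For any point of $\mathcal K$, define
$$
A_j=2\pi\int_{\text{rod }j}\lim_{\rho\to0}\left(\rho e^{k-2u}\right)w\,dz,\qquad\ell_g=\int_{a_{2g}}^{a_{2g+1}}\sqrt{\Lambda(0,z)}\,dz .
$$
For a single rod, $\rho e^{k_j-2u_j}\to4m_j$. By (2.7), $0\le\sqrt{\Lambda_j}-1\le C\sqrt\varepsilon\,(r_+^{-1/2}+r_-^{-1/2})$. So (3.3) yields
$$
M_j=\varepsilon\mu_j\left(1+O(\varepsilon^2)\right),\qquad\ell_g/L=d_g+O(\varepsilon^{3/2}). \tag{3.7}
$$

*The fixed point.* With $D$ evaluated at $(\mu^0,d^0)$, we complete the map (3.1) by
$$
\hat\delta_j=\delta_j-\frac{J_j}{2m_j\gamma_j},\qquad\hat d_g=d_g-\frac{\ell_g}L+d_g^0,
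$$
$$
\hat\mu=\mu-D^{-1}\left(\frac{L^2I_1}{4\varepsilon^2},\dots,\frac{L^2I_{N-1}}{4\varepsilon^2},\ \frac{M_N}{M_1}-\frac{\mu^0_N}{\mu^0_1}\right).
$$
Equations (3.5)–(3.7) give
$$
|\hat\delta_j|\le C\varepsilon,\qquad|\hat d-d^0|\le C\varepsilon^{3/2},\qquad|\hat\mu-\mu^0|\le C\varepsilon+CK_5^2\varepsilon^2.
$$
Choosing $K_5$ and then $\varepsilon_0$, we obtain a map of $\mathcal K$ into itself.

Give the fields the Fréchet topology of $C^1_{\rm loc}(\Pi)$, in which $\mathcal K$ is closed. The sources are uniformly bounded on compact subsets of $\Pi$, so interior estimates make the image relatively compact.

Along a convergent sequence in $\mathcal K$, the sources converge almost everywhere under fixed weighted bounds. The boundary values converge locally uniformly, by the $C^{1/2}$ bound. Hence the new fields converge (Appendix A). The integrals $J_j,I_g,A_j,\ell_g$ also converge, since their integrands are uniformly integrable.

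The Schauder–Tychonoff theorem now provides a fixed point. It solves (2.3), has $I_g=0$ for all $g$, and has the values of $\ell_g$, $M_N/M_1$ and $M_j$ stated in Theorem 1.

### 3.5 The constraints and the absence of struts

Substituting (2.6) into (2.4) gives
$$
\begin{aligned}
H={}&(iw-2\rho\,\partial w)\,\partial\kappa+\rho\,\partial^2w-i\left[1+4(\rho\,\partial u_0)^2\right]\partial w\\
&+2\rho w\left[2\,\partial u_0\,\partial v+(\partial v)^2+\varepsilon^2(\partial\phi)^2\right].
\end{aligned}\tag{3.8}
$$
By Appendix B(i), $w,v,\phi,\kappa$ are $C^2$ up to $\rho=0$ away from the poles, and $w_\rho=v_\rho=0$ there. Let $\chi=1$ on the rods and $\chi=0$ on the axis. Then $\rho\,\partial u_0\to-i\chi/2$, and so
$$
H|_{\rho=0}=\frac w2\left[\kappa_\rho+i\,\partial_z\left(\kappa-(1-\chi)c-2\chi v\right)\right]. \tag{3.9}
$$
This is real by (3.2). Thus $H$ extends by reflection to a holomorphic function on $\mathbb C$ minus the poles.

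The bounds defining $\mathcal K$ and Appendix B(ii) turn (3.8) into
$$
H=(iw-2\rho\,\partial w)\,\partial\kappa+O\left(s^{-5/2}\rho^{-1/2}\right). \tag{3.10}
$$
In particular $|H|\le C|\operatorname{Im}\zeta|^{-1/2}$. If $\zeta$ is at distance $\tau$ from the nearest pole, averaging over the disc of radius $\tau$ gives $|H(\zeta)|\le C\tau^{-1/2}$. So the singularities at the poles are removable and $H$ tends to zero at infinity. Hence $H\equiv0$, and all the field equations hold.

By (3.9), $\kappa_\rho=0$ on the boundary. By (3.10), $|\nabla\kappa|\le Cs^{-5/2}\rho^{-1/2}$. We integrate this bound along large semicircles, starting from the upper axis, where $\kappa=c$. This gives $\kappa=O(r^{-2})$.

It follows that the constant value of $k-c$ on the lower axis is zero, and that (2.5) applies. Since $I_g=0$, we have $k=c$ on every inner axis interval too. There are no conical singularities.

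On each rod, $2\pi T_j=\lim e^{2u-k}/\rho$ is a positive constant, by (3.2). Appendix B(iii) then shows that the solution is smooth and asymptotically flat.

Finally, $T_jA_j=\int_{\text{rod }j}w\,dz$. Integrating $\operatorname{div}(w\nabla u)=-2Pw$ over $\mathbb R^3$ minus the rods gives
$$
M_{(\phi)}=-\frac1{2\pi}\int Pw\,d^3y=\frac{\varepsilon^2}{12\pi}\sum_j\int|\nabla\psi_j|^2d^3y+O(\varepsilon^3),
$$
where we used Derrick's identity $\int V(\psi)=-\frac16\int|\nabla\psi|^2$. Since $M=\varepsilon\sum\mu_j+O(\varepsilon^2)$, we get $0<p\le C\varepsilon$. This proves Theorem 1. ∎

## 4. Black holes balanced by their scalar hair

It remains to find no-force configurations and lumps. For $y\in\mathbb R^N$ put
$$
E_j(y)=\sum_{i\ne j}\frac{\operatorname{sgn}(j-i)\,y_iy_j}{(x_j-x_i)^2}.
$$
With $F_N=0$, we have $F_{j-1}-F_j=E_j(\mu)+E_j(q)$. So the no-force condition is
$$
E_j(\mu)+E_j(q)=0,\qquad j=2,\dots,N. \tag{4.1}
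$$
These equations become linear when the first particle dominates. For $y=(t^{-1/2},t^{1/2}b_2,\dots,t^{1/2}b_N)$,
$$
E_j(y)=b_j/x_j^2+t\,Q_j(b),\qquad y_N/y_1=t\,b_N, \tag{4.2}
$$
with $Q_j$ quadratic.

At $t=0$, the Jacobian of (4.2) in $(b,t)$ has determinant $b_N\prod_{j\ge2}x_j^{-2}$. So masses of this form, with fixed $b_j>0$, are nondegenerate for small $t>0$. In particular, for each $d$, $\det D$ is a nonzero rational function of $\mu$.

### 4.1 A polynomial potential

By Lemma C.1, the potential
$$
V(\phi)=-\tfrac18\phi^8+\tfrac1{10}\phi^{10} \tag{4.3}
$$
has a nondegenerate lump $\psi$, of some charge $q_*>0$.

**Theorem 2.** *Consider (2.1) with the potential (4.3).*

*(a) Let $\nu>0$. For all small $\varepsilon$, every $L\ge\varepsilon^{-2}$ is the proper distance of a balanced binary with*
$$
M_2/M_1=\nu,\qquad M_1M_2=\varepsilon^2q_*^2\left(1+O(\varepsilon)\right),\qquad0<p\le C\varepsilon .
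$$
*The threshold for $\varepsilon$ and the constants are uniform for $\nu$ in compact subsets of $(0,\infty)$.*

*(b) For every $N\geq2$ there is a nonempty open set $O\subset(0,\infty)^N$ with the following property. For all small $\varepsilon$, all $(\nu,d)\in O$ and all $L\ge\varepsilon^{-2}$, there is a balanced solution with $N$ horizons, $M_N/M_1=\nu$, $\ell_g=Ld_g$ and $0<p\le C\varepsilon$.*

*Proof.* Take $\psi_j=(-1)^j\psi$ and $\tilde V=V$.

For $N=2$ and $d=1$, the no-force condition is $\mu_1\mu_2=q_*^2$, and $\det D=2\mu_2/\mu_1\neq0$. Theorem 1 gives (a).

For (b), we choose the points inductively so that $E_j(q)<0$ for all $j\ge2$. For the last point this holds automatically, because $E_N(q)$ is an alternating sum with decreasing terms and a negative first term. Adding a further point far enough away preserves the earlier strict inequalities.

Now take $\mu$ of the form (4.2). At $t=0$, equations (4.1) have the positive solution $b_j=-x_j^2E_j(q)$. The implicit function theorem gives a nondegenerate no-force configuration for small $t>0$. By nondegeneracy it persists for all $(\mu_N/\mu_1,d)$ in a small closed ball. Theorem 1, applied to this compact family, gives (b). ∎

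### 4.2 One potential for all configurations

We now fix the coupling, $\varepsilon=1$. Any other value follows by rescaling $\phi$.

**Theorem 3.** *There is a smooth, bounded, even potential $\mathcal V$ with the following property. Take any $N\ge2$, any positive numbers $\mu_1,\dots,\mu_N$ and $d_1,\dots,d_{N-1}$, and any $\eta>0$. Then there are $M_*,L_*>0$ such that, for every $L\ge L_*$, the theory with potential $\mathcal V$ has a balanced solution with $N$ horizons and*
$$
\ell_g=Ld_g,\qquad|M_j/M_*-\mu_j|<\eta,\qquad0<p<\eta .
$$

*Proof.* We first treat one configuration at a time, and then combine the resulting potentials.

*One configuration.* Given $(\mu,d)$ and $\eta$, choose $\mu'$ within $\eta/4$ of $\mu$ such that $\det D\ne0$ and $E_j(\mu')\ne0$ for $j\ge2$. This is possible because each condition excludes only the zeros of a nonzero rational function.

This time take the *charges* of the form (4.2). At $t=0$, equations (4.1) give $b_j=-x_j^2E_j(\mu')\ne0$. For small $t>0$ we obtain nonzero charges for which $(\mu',d)$ is a nondegenerate no-force configuration.

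By nondegeneracy, every $\tilde d$ in a small closed ball around $d$ has nondegenerate no-force masses within $\eta/4$ of $\mu'$, for the same charges. These configurations form a compact set $\mathcal C$. Lemma C.2 supplies a potential $V$ with nondegenerate lumps of these charges. It vanishes near $0$, and $V'$ has compact support.

Call $(V,\psi_j,\mathcal C)$ a *block*. If $\varepsilon\le\varepsilon_0$ and $C\varepsilon<\eta/4$, Theorem 1 realises every configuration in an open neighbourhood of $(\mu,d)$, with exact distances, with $|M_j/\varepsilon-\mu_j|<\eta$, and with $0<p<\eta$.

*All configurations.* For each $N$ and each $\eta\in\{1,\frac12,\frac13,\dots\}$, countably many of these neighbourhoods cover the configuration space. Enumerate all the corresponding blocks by $n=1,2,\dots$. Let the potential $V_n$ of block $n$ vanish on $[-\alpha_n,\alpha_n]$, and let $A^{(n)}$ be its constant $A$ from Theorem 1.

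Choose $\varepsilon_n$ successively, small enough for block $n$ and such that $\varepsilon_nA^{(n)}<\varepsilon_l\alpha_l$ for all $l<n$. Set
$$
\mathcal V(\phi)=\sum_n\varepsilon_n^2\,b_n^{-2}\,V_n(\phi/\varepsilon_n),\qquad\tilde V_n(\phi)=b_n^2\,\varepsilon_n^{-2}\,\mathcal V(\varepsilon_n\phi),
$$
with length scales $b_n$ still to be chosen.

On $|\phi|\le A^{(n)}$, the terms $l<n$ of $\tilde V_n$ vanish, and the term $l=n$ is $V_n$. A term with $l>n$ has a bounded derivative that vanishes near $0$. That derivative is therefore at most $C_{n,l}\,b_l^{-2}|\phi|^5$, where $C_{n,l}$ does not depend on $b_l$.

Choose $b_l$ successively, so large that $C_{n,l}\,b_l^{-2}\le2^{-l}\varepsilon_n^2$ for all $n<l$, and that the $l$-th term of $\mathcal V$ has $C^l$ norm at most $2^{-l}$. Then $\mathcal V$ is smooth, bounded and even, and it vanishes to infinite order at $0$. Each $\tilde V_n$ is admissible and satisfies
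$$
|\tilde V_n'-V_n'|\le\varepsilon_n^2|\phi|^5\qquad\text{on }|\phi|\le A^{(n)}.
$$
Theorem 1 applies to $(\varepsilon_n,\tilde V_n)$. The scaling (2.2) maps its solutions to solutions of the theory $\mathcal V$, with $M_*=b_n\varepsilon_n$ and $L_*=b_n\varepsilon_n^{-2}$. ∎

## 5. Further remarks

The solutions lie close to the vacuum ones. The functions $u$, $k$ and $c$ differ from those of an Israel–Kahn metric by $O(\varepsilon^2)$ everywhere, yet all the struts are gone. The no-force condition plays the role that extremality plays in the Majumdar–Papapetrou solutions, but here the horizons are nondegenerate and carry no gauge charge.

The results have the following limits.

- Our potentials have no mass term, so we have not proved existence for the particular massive sextic potential used in [1]. A Yukawa force cannot follow gravity to large distances, which suggests why a maximal distance was found there.
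- As in [1], the potential is negative somewhere.
- The potential $\mathcal V$ is smooth but not analytic, and in Theorem 3 the overall mass scale $M_*$ is not prescribed. If the potential may depend on the configuration, any mass scale follows from (2.2).
- We make no claim about uniqueness or stability.

## Appendix A. Linear estimates

**Lemma A.1.** *For $n=3,4$, $\ \|\mathcal G_nf\|_n\le C[f]_n$.*

*Proof.* Take $[f]_n=1$, so that $\|f\|_{L^1(\mathbb R^n)}\le C$. Fix a point $y$ with $\sigma(y)=\sigma$. The complement of the ball $|y'-y|<\sigma/2$ contributes $O(\sigma^{2-n})$ to the potential and $O(\sigma^{1-n})$ to its gradient.

Inside the ball, $|f|\le C\sigma^{1/2-n}\rho'^{-3/2}$, and
$$
\int_{|y'-y|<\sigma/2}\frac{\rho'^{-3/2}\,dy'}{|y-y'|^{n-2}}\le C\sigma^{1/2},\qquad\int_{\mathbb R^n}\frac{\rho'^{-3/2}\,dy'}{|y-y'|^{n-1}}=C\rho^{-1/2}.
$$
The first integral is largest for $y$ on the axis, by rearrangement in the transverse variables. The second follows by integrating over $z'$ and scaling. Since $\rho\le\sigma$, these bounds give the claim. ∎

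**Lemma A.2.** *If $|f|\le a\min(\rho^{-3/2},\rho^{-4})$ and $B\in C^{1/2}(\mathbb R)$ is bounded, then the bounded solution of $\Delta_2\kappa=f$, $\kappa|_{\rho=0}=B$ satisfies $\|\kappa\|_*\le C(a+\|B\|_{C^{1/2}})$.*

*Proof.* The Dirichlet Green function of $\Pi$, integrated over $z'$, equals $\min(\rho,\rho')$. So the Green potential of $f$ is at most $Ca\min(\rho^{1/2},1)$. The Poisson integral of $B$ is bounded, and it oscillates by at most $C\|B\|_{C^{1/2}}\min(\rho^{1/2},1)$ on the disc of radius $\rho/2$ about $(\rho,z)$. The interior gradient estimate on that disc completes the proof. ∎

**Lemma A.3.** *Let $\psi$ be a nondegenerate lump and $Z=V''(\psi)\partial_z\psi$. There is a linear map $f\mapsto(\xi,\lambda)$ on axisymmetric functions such that*
$$
\left(\Delta_3-V''(\psi)\right)\xi=f-\lambda Z,\qquad\|\xi\|_3\le C[f]_3,\qquad\lambda=\frac{\int f\,\partial_z\psi}{\int Z\,\partial_z\psi}.
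$$

*Proof.* Since $Z=\Delta\partial_z\psi$, the denominator equals $-\int|\nabla\partial_z\psi|^2\ne0$.

Let $C_0$ be the space of continuous axisymmetric functions vanishing at infinity. As $V''(\psi)=O(\sigma^{-4})$, Lemma A.1 shows that $\mathcal A\xi=\mathcal G_3(V''(\psi)\xi)$ is compact on $C_0$.

Expand an element of $\ker(1-\mathcal A)$ in Legendre polynomials. The radial part vanishes by nondegeneracy. A component of order $l\ge1$ is regular at $0$ and $O(r^{-l-1})$ at infinity. Writing it as $\psi'h$, we find
$$
(r^2\psi'^2h')'=\left(l(l+1)-2\right)\psi'^2h .
$$
Multiply by $h$ and integrate. The boundary terms vanish, since $\psi'\sim-q/r^2$ at infinity and $\psi''(0)\ne0$. So $h$ is constant for $l=1$ and zero for $l\geq2$. The kernel is therefore spanned by $\partial_z\psi$.

By the Fredholm alternative, the range of $1-\mathcal A$ has codimension one. Since $\mathcal G_3Z=\partial_z\psi$, the range consists of the functions orthogonal to $Z$. By the choice of $\lambda$, it contains $\mathcal G_3(f-\lambda Z)$. A bounded right inverse gives $\sup|\xi|\le C[f]_3$. Lemma A.1, applied to $\xi=\mathcal G_3(V''\xi+f-\lambda Z)$, gives the full bound. ∎

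All three solution operators have the continuity used in Section 3.4. Suppose the sources converge almost everywhere and the boundary data converge locally uniformly, with uniformly bounded norms. The potentials then converge pointwise, by dominated convergence. In Lemma A.1 they converge uniformly, by equicontinuity and decay, and this carries over to Lemma A.3. Interior estimates upgrade the convergence to $C^1_{\rm loc}(\Pi)$.

## Appendix B. Regularity on the axis and on the horizons

At the fixed point, $w,v,\phi,\kappa$ are smooth in $\Pi$ by interior regularity, and they are $C^{1/2}$ on its closure. Constants here may depend on the solution.

**(i) Boundary regularity away from the poles.** Near a boundary point that is not a pole, (2.6) shows that $e^{2k_0-2u_0}$ and $u_0-\chi\log\rho$ are smooth functions of $(\rho^2,z)$. So $P$ and $\Lambda\tilde V'(\phi)$ are $C^{1/2}$. We apply Schauder estimates in four steps.

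1. The equation for $w$ on $\mathbb R^4$ gives $w\in C^{2,1/2}$. In particular $c_\rho/\rho\in C^{1/2}$.
2. The equation for $\phi$ on $\mathbb R^3$ gives $\phi\in C^{2,1/2}$.
3. The only singular coefficient in the equation for $v$ occurs in the term $\chi c_\rho/\rho$. So $v\in C^{2,1/2}$ on $\mathbb R^3$, and $v_\rho/\rho\in C^{1/2}$.
4. The source for $\kappa$ is now $C^{1/2}$ and its boundary data are $C^{2,1/2}$. So $\kappa\in C^{2,1/2}$ up to the boundary.

**(ii) Second derivatives of $w$.** We have $\rho|\nabla\log\Lambda|\le C$ and $\rho|\nabla\phi|\le C/s$. Hence $\rho^2|\nabla(Pw)|\le Cs^{-5}$. Differentiating the equation for $w$ and using the interior gradient estimate on discs of radius $\rho/2$ gives
$$
\rho|\nabla^2w|\le Cs^{-5/2}\rho^{-1/2}.
$$

**(iii) Smoothness and asymptotics.** Once $H=0$, we know that $\kappa_\rho=0$ on the boundary. The even extension of $\kappa$ therefore solves its equation across $\rho=0$. Iterating the four steps shows that, away from the poles, all four functions are smooth and even in $\rho$.

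At a pole $a_n$, set $\pm(z-a_n)+i\rho=(X+iY)^2$, with the sign chosen so that $X=0$ is the rod and $Y=0$ is the axis. By (2.6), $u_0-\log X$ is smooth in $(X^2,Y^2)$, and $4(X^2+Y^2)e^{2k_0-2u_0}$ is smooth in $(X^2,Y^2)$ and positive.

Equations (2.3) keep their form in these coordinates, with $\Lambda$ replaced by $\hat\Lambda=4(X^2+Y^2)\Lambda$. Since $\rho=2XY$, the operators $\Delta_4,\Delta_3,\Delta_2$ become the Laplacians on $\mathbb R^3\times\mathbb R^3$, $\mathbb R^2\times\mathbb R^2$ and $\mathbb R\times\mathbb R$.

The four functions are Hölder continuous, and they solve their equations away from the origin. An isolated singularity of a bounded solution is removable. So the same steps, in the same order, make them smooth and even in $X$ and $Y$. By Whitney's theorem they are smooth in $(X^2,Y^2)$.

Near the pole the metric is thus
$$
-X^2e_1\,dt^2+\hat\Lambda\,(dX^2+dY^2)+Y^2e_2\,d\varphi^2,
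$$
with $e_1,e_2,\hat\Lambda$ positive and smooth in $(X^2,Y^2)$. On $X=0$ we have $e_1=(2\pi T_j)^2\hat\Lambda$, and on $Y=0$ we have $e_2=\hat\Lambda$. These are the conditions for smoothness in Kruskal coordinates for $(t,X)$ and Cartesian coordinates for $(Y,\varphi)$. The other points of the axis and of the horizons are treated in the same way.

At infinity, $u,\phi=O(r^{-1})$ and $c,k=O(r^{-2})$. The same estimates on rescaled annuli show that each derivative gains a factor $r^{-1}$. Since $k-c$ is even in $\rho$ and vanishes on the axis, the metric is smooth and asymptotically flat in Cartesian coordinates. Its ADM mass is read from $u=-M/r+o(1/r)$.

## Appendix C. Construction of the lumps

**Lemma C.1.** *The potential (4.3) has a nondegenerate lump.*

The kernel of the linearised operator at this ground state is studied in [15]. Our definition must also exclude radial solutions that decay like $1/r$, so we include a proof. It adapts the standard nodal argument for ground states [16].

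*Proof.* Let $f(\psi)=\psi^7-\psi^9$, truncated to zero for $|\psi|\ge1$. By the zero-mass theorem of Berestycki and Lions [14], the equation $\Delta\psi+f(\psi)=0$ has a positive, radial, decreasing solution in $\dot H^1(\mathbb R^3)$ that minimises $\int|\nabla\psi|^2$ at fixed integral of the primitive of $f$. The maximum principle gives $\psi<1$, so $f(\psi)>0$.

Radial functions in $\dot H^1$ are $O(r^{-1/2})$, so $f(\psi)$ is integrable. Thus $-r^2\psi'$ increases from $0$ to a finite limit $q_*>0$, and $\psi$ is a lump.

By minimality, $\mathcal Q(Y)=\int\left(|\nabla Y|^2-f'(\psi)Y^2\right)\ge0$ for all bounded $Y\in\dot H^1$ with $\int f(\psi)Y=0$.

Suppose $Y\neq0$ is a regular decaying radial solution of $\mathcal LY=0$, where $\mathcal L=\Delta+f'(\psi)$. Assume first that $Y$ has at least two zeros. Then $\mathcal Q$ vanishes on the span of the restrictions of $Y$ to its first two nodal intervals. Some nonzero $\hat Y$ in that span satisfies the constraint, and so minimises $\mathcal Q$ under it. Hence $\mathcal L\hat Y$ is a multiple of $f(\psi)$. As $\hat Y=0$ for large $r$, the multiple is zero, and then $\hat Y\equiv0$ by uniqueness for the radial equation. This is a contradiction, so $Y$ has at most one zero.

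Next, $\mathcal L(r\psi')=-2f$ and $\mathcal L\psi=\psi f'-f$. Green's identity gives $\int Yf=\int Y\psi f'=0$. So $Y$ changes sign at exactly one radius $r_0$. The function
$$
\theta=\frac{\psi f'}{f}=7-\frac{2\psi^2}{1-\psi^2}
$$
is strictly monotone in $r$. Therefore $Yf\,(\theta-\theta(r_0))$ has one sign and zero integral, which is impossible. ∎

**Lemma C.2.** *For any nonzero $q_1,\dots,q_N$ there is a smooth even potential $V$, vanishing near $0$ and with $V'$ compactly supported, that has a nondegenerate lump of each charge $q_j$.*

*Proof.* By evenness we may take the $q_j$ positive and distinct, and construct $V$ for $\phi\ge0$. We integrate the radial equation inwards, starting from $\psi_j=q_j/r$ at large $r$.

The induction hypothesis is as follows. The potential is defined on $[0,A]$ and is constant near $A$. Some of the $\psi_j$ are nondegenerate lumps with maximum below $A$. Each of the others reaches the value $A$ at a positive radius, with $\psi_j'<0$ along the way. This holds initially with $V=0$ on $[0,1]$. Each step turns one more $\psi_j$ into a lump.

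*Choosing the next lump.* Continue $V$ as a constant beyond $A$. The remaining solutions continue as $\alpha_j+\beta_j/r$ with $\beta_j>0$. The pairs $(\alpha_j,\beta_j)$ are distinct, by uniqueness for the radial equation.

These solutions cross a level $a>A$ at radii $r_j>0$, with slopes $|\psi_j'|=S_j=(a-\alpha_j)^2/\beta_j$. Choose $a$ so that the slopes are distinct, and relabel so that $S_1$ is the smallest.

*Closing it.* On $[0,r_1]$, redefine $\psi_1$ by $\psi_1'=-S(r)$. Here $S$ is smooth and positive for $r>0$, equals $\beta_1/r^2$ near $r_1$, and is a multiple of $r$ near $0$.

Define $V$ on $[a,\psi_1(0)]$ by $V'(\psi_1)=\Delta\psi_1$. This $V'$ is smooth, vanishes near $a$, and is constant near $\psi_1(0)$. Cut it off in a short interval above $\psi_1(0)$, and let $A'$ lie just beyond that interval. Now $\psi_1$ is a lump, and (2.8) gives
$$
V(a)-V(\psi_1(r))\le\tfrac12S_1^2+2\int_0^{r_1}\frac{S^2}{r'}\,dr' .
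$$
Let $S$ drop to a tiny multiple of $r$ within a thin layer next to $r_1$. Then $\int S$ and $\int S^2/r$ are as small as we wish. So $A'-a$ is arbitrarily small, and $V(a)-V\le\frac12S_1^2+o(1)$ on $[a,A']$.

By (2.8), every other remaining solution satisfies $\psi_j'^2\ge S_j^2-S_1^2-o(1)>0$ in this range. It therefore reaches $A'$ at a positive radius.

*Making it nondegenerate.* Write a radial solution of the linearised equation as $Y=Sh$, with $S=-\psi_1'$ for all $r$. Then
$$
(r^2S^2h')'=-2S^2h .
$$
Suppose the decaying solution $h_0$ gives a $Y$ that is regular at $0$. Where $S\propto r$ we have $V''=0$, so $Y$ is a nonzero constant and $h_0\propto1/r$ there.

Replace $S^2$ by $S_\tau^2=S^2(1+\tau\vartheta)$, where $\vartheta\ge0$ is a bump function supported in that region, away from $0$. Redefine $V$ accordingly. Let $h_\tau$ be the new solution that equals $h_0$ at large $r$. Then
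$$
\left(r^2S_\tau^2h_\tau'h_0-r^2S^2h_0'h_\tau\right)'=\tau\vartheta S^2\left(r^2h_\tau'h_0'-2h_\tau h_0\right)=-\tau\vartheta S^2\left(h_0^2+O(\tau)\right).
$$
For small $\tau\ne0$, the Wronskian on the left is nonzero near $r=0$. So $h_\tau$ is independent of $h_0$ there, and the decaying solution is singular at the origin. The modified lump is nondegenerate, and the strict inequalities above persist.

This completes the induction step. After the last step, we continue $V$ as a constant. ∎
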